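\documentclass[12pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\psd}{p_{\rm sd}}
\newcommand{\dT}{\partial_{\T}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calU}{\mathcal U}

\title{A short proof of continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Sidoravicius and Tassion proved that the random-cluster model on $\Z^2$ has a continuous phase transition for every real $q\in[1,4]$, and deduced the same for the Potts model with two, three or four states. We give a short proof that works directly with the random-cluster model. Color each cluster of the free self-dual measure red with probability $1/\sqrt q$ and blue otherwise, and add one diagonal to each face of $\Z^2$. We show two facts about the resulting triangular lattice:
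\begin{itemize}[noitemsep]
\item In a region whose boundary is red, the model dominates a translate of its own dual.
\item If $1/\sqrt q\ge 1/2$, the blue vertices do not percolate.
\end{itemize}
It follows that the free and wired measures coincide. The proof uses no parafermionic observable, no renormalization of crossing probabilities and no mapping to the six-vertex model.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Baxter \cite{Bax73} predicted that the planar $q$-state Potts model has a continuous phase transition exactly when $q\le4$. Both halves of the prediction are now theorems, and they hold for the random-cluster model with any real $q\ge1$. Continuity for $q\le 4$ is due to Duminil-Copin, Sidoravicius and Tassion \cite{DST17}. Discontinuity for $q>4$ was proved in \cite{DGHMT21}, and Ray and Spinka \cite{RS20} later found a short argument for it.

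The existing proofs of continuity follow one of two routes. The first establishes a dichotomy for crossing probabilities by renormalization \cite{DST17,DT20}. It then decides between the two alternatives using an exact identity, which comes either from the parafermionic observable \cite{DST17} or from the Bethe ansatz (see \cite{Man25}).

The second route is that of Glazman and Lammers \cite{GL25}, and it is the simplest earlier proof that we know. They represent the six-vertex model by two spin systems and two bond percolations, and prove a joint FKG inequality for spins and edges. They combine it with a non-coexistence theorem and a comparison of height functions along triangular-lattice circuits to show that the height function delocalizes. Finally, they transfer this to the random-cluster model through the Baxter--Kelland--Wu correspondence \cite{BKW76} on the torus, which is complex-valued for $q<4$.

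In the proof below, the only object added to the random-cluster model is an independent coloring of its clusters. All $q\in[1,4]$ are treated at once, and the assumption $q\le4$ is used only in the form $1/\sqrt q\ge1/2$.

\subsection{Definition of the models and main statements}

For a finite set $U\subset\Z^2$, let $E_U$ be the set of nearest-neighbor edges with both endpoints in $U$. Put $\Lambda_n=\{-n,\dots,n\}^2$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$.

\subsubsection{The Potts model and the main theorem}

Let $q\ge2$ be an integer, $\beta\ge0$ and $i\in\{1,\dots,q\}$. Give each $\sigma\in\{1,\dots,q\}^{\Lambda_n}$ that equals $i$ on $\partial\Lambda_n$ a probability proportional to
\[
\exp\big(\beta\,\#\{xy\in E_{\Lambda_n}:\sigma_x=\sigma_y\}\big).
\]
As $n\to\infty$, these measures converge to a Gibbs measure $\mu^{(i)}_{\beta}$. The critical inverse temperature is $\beta_c(q)=\inf\{\beta:\mu^{(i)}_\beta[\sigma_0=i]>1/q\}$.

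\begin{theorem}[\cite{DST17}]\label{thm:potts}
If $q\in\{2,3,4\}$, then $\mu^{(i)}_{\beta_c(q)}[\sigma_0=i]=1/q$ for every $i$. Moreover, the Gibbs measure at $\beta_c(q)$ is unique.
\end{theorem}

\subsubsection{The random-cluster model}

Let $q\ge1$ be real and $p\in(0,1)$. A configuration on $U$ is a set $\omega\subset E_U$, whose elements are the \emph{open} edges. Its \emph{clusters} are the connected components of the graph $(U,\omega)$, and $k(\omega)$ is their number. The free measure on $\Lambda_n$ is
\[
\phi^0_{\Lambda_n,p,q}[\omega]\ \propto\ \Big(\frac p{1-p}\Big)^{|\omega|}q^{k(\omega)}.
\]
The wired measure $\phi^1_{\Lambda_n,p,q}$ is defined by the same formula, with all the clusters that meet $\partial\Lambda_n$ counted as one. The limits as $n\to\infty$ are denoted by $\phi^0_{p,q}$ and $\phi^1_{p,q}$. Write $0\leftrightarrow\infty$ if the cluster of the origin is infinite, and set $p_c(q)=\inf\{p:\phi^1_{p,q}[0\leftrightarrow\infty]>0\}$.

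\begin{theorem}[\cite{DST17}]\label{thm:rcm}
If $q\in[1,4]$, then $\phi^1_{p_c(q),q}[0\leftrightarrow\infty]=0$.
\end{theorem}

\subsubsection{Uniqueness at the self-dual point}

Both theorems are standard consequences of the next one, in which $\psd=\sqrt q/(1+\sqrt q)$.

\begin{theorem}\label{thm:unique}
If $q\in[1,4]$, then $\phi^0_{\psd,q}=\phi^1_{\psd,q}$.
\end{theorem}

By duality, it is enough to show that the free measure has edge density at least $1/2$. Color each cluster red with probability $1/\sqrt q$ and blue otherwise. Conditioning a set of vertices to be red lowers the weight of each cluster meeting it from $q$ to $\sqrt q$. This boundary weight lies halfway between free and wired, and it forces the edge density to be at least $1/2$, provided that ``boundary'' refers to the triangular lattice (Proposition~\ref{prop:half}). For $q\le4$, red is at least as likely as blue, so blue does not percolate on the triangular lattice (Proposition~\ref{prop:blue}). Regions with a red boundary are then found by exploring the blue vertices from the outside.

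\subsection{Relation to earlier work}

Several ideas in the proof are borrowed.
\begin{itemize}
\item Glazman and Peled \cite{GP23} introduced the use of triangular-lattice circuits to compare a six-vertex height function with a shifted and reflected copy of itself. This argument is also a step in \cite{GL25}. Proposition~\ref{prop:half} is a random-cluster counterpart of it, proved with Holley's coupling \cite{Hol74}. Measures with a modified weight for boundary clusters also appear in \cite{GP23}.
\item The colored model is the fuzzy Potts model \cite{Hag99}. Splitting a cluster or loop weight by coloring is a known device \cite{CM98}, used for the loop $O(n)$ model on the hexagonal lattice in \cite{CGHP20,GHZ25}.
\item Proposition~\ref{prop:blue} is a special case of a result of Glazman, Harel and Zelesko \cite{GHZ25} on divide and color models, which they apply to the loop $O(n)$ model with $n\in[1,2]$. We include a full proof, following their version of Zhang's argument.
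\end{itemize}
What is new, as far as we know, is Proposition~\ref{prop:half} and the observation that coloring with probability $1/\sqrt q$ produces exactly the measures to which it applies. Together they remove the six-vertex model from the argument.

The article \cite{DST17} also proves that continuity is equivalent to crossing estimates that are uniform in the boundary conditions. That equivalence is a tool in the original proof of Theorems~\ref{thm:potts} and~\ref{thm:rcm}. It is neither used nor reproved here.

\section{Preliminaries}

\subsection{Graph notation}

\paragraph{The triangular lattice.}
Let $\T$ be the planar graph obtained from $\Z^2$ by joining each $x$ to $x+(1,1)$. For $U\subset\Z^2$, let $\dT U$ be the set of vertices of $U$ that have a $\T$-neighbor outside $U$. The words \emph{edge} and \emph{cluster} always refer to the square lattice. For a finite set $K\subset\Z^2$, let $\Delta K$ be the set of edges with exactly one endpoint in $K$.

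\paragraph{Shifted duality.}
Let $e^*$ be the edge of the dual lattice $\Z^2+(\frac12,\frac12)$ that crosses $e$. We define a bijection $\tau$ of the edge set of $\Z^2$ by
\[
\tau e=e^*-(\tfrac12,\tfrac12),\qquad\text{so that}\qquad \tau^{-1}e=e^*+(\tfrac12,\tfrac12).
\]

\begin{lemma}\label{lem:geometry}
Let $\rho$ be $\tau$ or $\tau^{-1}$, let $K\subset\Z^2$ be finite, and let $e\in\Delta K$.
\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item Each endpoint of $\rho e$ belongs to $K$ or has a $\T$-neighbor in $K$.
\item The endpoints of $\rho e$ are joined by a path of edges in $\rho(\Delta K\setminus\{e\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x$ be the endpoint of $e$ in $K$. The endpoints of $e^*$ lie in $x+\{-\frac12,\frac12\}^2$, so those of $\rho e$ lie in $x+\{-1,0\}^2$ or in $x+\{0,1\}^2$. Each of these sets consists of $x$ and three $\T$-neighbors of $x$.

(b) Every face of $\Z^2$ has an even number of sides in $\Delta K$. Hence all degrees in the finite graph $\{f^*:f\in\Delta K\}$ are even, and $e^*$ lies on a cycle of this graph. Translating the cycle gives the claim.
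\end{proof}

\subsection{Background on the random-cluster model}

Besides the Harris inequality for product measures and Kolmogorov's zero-one law, we use the following results. The first five hold for every $q\ge1$, including the values $q>4$ for which Theorem~\ref{thm:unique} is false.

\begin{enumerate}[label={\bf F\arabic*}]
\item\label{F:limit} (Infinite-volume measures \cite[Theorem~4.19]{Gri06}.) The weak limits $\phi^0_{p,q}$ and $\phi^1_{p,q}$ exist and are translation invariant, and $\phi^1_{p,q}$ stochastically dominates $\phi^0_{p,q}$.
\item\label{F:energy} (Finite energy \cite[Theorem~4.17]{Gri06}.) Under $\phi^0_{p,q}$, the conditional probability that an edge is open, given all the other edges, lies almost surely in $(0,1)$.
\item\label{F:dual} (Duality \cite[Section~6.1]{Gri06}.) If $\omega$ has law $\phi^1_{\psd,q}$, then $\{\tau e:e\notin\omega\}$ has law $\phi^0_{\psd,q}$.
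\item\label{F:zhang} (Zhang's argument \cite[Theorem~6.17(a)]{Gri06}.) Under the \emph{free} measure $\phi^0_{\psd,q}$, almost surely all clusters are finite.
\item\label{F:pc} (Critical point \cite{BD12}.) One has $p_c(q)=\psd$.
\item\label{F:BK} (Burton--Keane \cite{BK89}.) Consider a translation-invariant random coloring of $\Z^2$ in red and blue. Assume that it has finite energy: at each vertex, both colors have almost surely positive conditional probability given the colors of all the other vertices. Then almost surely each color has at most one infinite $\T$-connected component.
\end{enumerate}
The theorem in \cite{BK89} is stated for the hypercubic lattice, and its proof applies unchanged to $\T$; see also \cite[Section~7.3]{LP16}. Fact~\ref{F:pc} is not needed for Theorem~\ref{thm:unique}. As in \cite{DST17}, it identifies the point at which we work as the critical one.

\medskip
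\emph{In the rest of the article $q\ge1$, $s=\sqrt q$ and $p=\psd=s/(1+s)$. We omit $p$ and $q$ from the notation, so that $\phi^0_{\Lambda_n}[\omega]\propto s^{|\omega|+2k(\omega)}$.}

\section{Proof of Theorem~\ref{thm:unique}}

\subsection{Boundary clusters of weight $\sqrt q$}

Let $S\subset U\subset\Z^2$ be finite sets. For $\omega\subset E_U$, let $k_S(\omega)$ be the number of clusters that meet $S$. Define a probability measure on configurations on $U$ by
\begin{equation}\label{eq:psi}
\psi_U^S[\omega]\ \propto\ s^{|\omega|+2k(\omega)-k_S(\omega)}.
\end{equation}
Thus a cluster has weight $\sqrt q$ if it meets $S$, and weight $q$ otherwise.

\begin{proposition}\label{prop:half}
Assume that $\dT U\subset S$. If $e$ and $\tau e$ both belong to $E_U$, then
\[
\psi_U^S[e\text{ is open}]+\psi_U^S[\tau e\text{ is open}]\ge1 .
\]
\end{proposition}

\begin{proof}
For $f\in E_U$, let $\pi(f,\omega)$ be the conditional probability under $\psi_U^S$ that $f$ is open, given that the other edges are as in $\omega$. Consider the clusters of the two endpoints of $f$ in $\omega\setminus\{f\}$. Opening $f$ multiplies the weight \eqref{eq:psi} by $s$, $1$ and $1/s$ respectively in the three cases below, so that
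\begin{equation}\label{eq:pi}
\pi(f,\omega)=\begin{cases}
p&\text{if the two clusters coincide,}\\
1/2&\text{if they are distinct and both meet $S$,}\\
1-p&\text{if they are distinct and at least one is disjoint from $S$.}
\end{cases}
\end{equation}
Let $F$ be the set of edges $f$ such that both $f$ and $\tau f$ belong to $E_U$. Say that a pair $(\omega,\eta)$ of configurations on $U$ is \emph{covering} if
\[
f\in\omega\quad\text{or}\quad\tau f\in\eta\qquad\text{for every }f\in F .
\]

\noindent\emph{Claim: If $(\omega,\eta)$ is covering and $f\in F$, then $\pi(f,\omega)+\pi(\tau f,\eta)\ge1$.}

\medskip
Since $p\ge1/2$, this is clear unless one of the two terms falls in the third case of \eqref{eq:pi}. Suppose that the first term does. The argument for the second is the same, with $\omega$ and $\eta$ exchanged and $\tau$ replaced by $\tau^{-1}$.

There is then a cluster $K$ of $\omega\setminus\{f\}$ that is disjoint from $S$ and satisfies $f\in\Delta K$. Since $\dT U\subset S$, all the $\T$-neighbors of $K$ lie in $U$, and Lemma~\ref{lem:geometry}(a) gives $\Delta K\subset F$. The edges of $\Delta K\setminus\{f\}$ are closed in $\omega$, so their images under $\tau$ are open in $\eta$. By Lemma~\ref{lem:geometry}(b), the endpoints of $\tau f$ are connected in $\eta\setminus\{\tau f\}$. Hence $\pi(\tau f,\eta)=p$ while $\pi(f,\omega)=1-p$, which proves the claim.

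\medskip
Now run the following Markov chain on pairs $(\omega,\eta)$, starting from the covering pair $(E_U,E_U)$. At each step, choose independently a uniform edge $f\in E_U\cup\tau^{-1}(E_U)$ and a uniform $u\in[0,1]$.
\begin{itemize}[noitemsep]
\item If $f\in E_U$, make $f$ open in $\omega$ when $u\le\pi(f,\omega)$, and closed otherwise.
\item If $\tau f\in E_U$, make $\tau f$ open in $\eta$ when $1-u\le\pi(\tau f,\eta)$, and closed otherwise.
\end{itemize}
When $f\in F$, the claim shows that at least one of the two updated edges is made open. The pair therefore remains covering. In particular, $\mathbf 1_{e\in\omega}+\mathbf 1_{\tau e\in\eta}\ge1$ at all times. Each coordinate, taken alone, is an irreducible and aperiodic heat-bath chain with stationary law $\psi_U^S$. Taking expectations and letting time tend to infinity finishes the proof.
\end{proof}

\begin{remark}
The diagonals of $\T$ are needed. If $S$ consists of the four neighbors of the origin in $\Z^2$ and $U=S\cup\{0\}$, then every edge is open with probability less than $1/2$ as soon as $q>1$. One diagonal per face is enough for Lemma~\ref{lem:geometry}(a), and it keeps the graph planar, as the next step requires.
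\end{remark}

\subsection{Absence of blue percolation}

\begin{proposition}\label{prop:blue}
Sample $\omega$ from $\phi^0$ and color its clusters independently, blue with probability $b$ and red with probability $1-b$. Give each vertex the color of its cluster. If $b\le1/2$, then almost surely the blue vertices have no infinite $\T$-connected component.
\end{proposition}

\begin{proof}
By monotonicity we may take $b=1/2$, so that the two colors play symmetric roles. Let $\bP$ be the law of the coloring, and $\bP_\omega$ its conditional law given $\omega$.

\medskip\noindent\emph{Step 1: uniqueness.}
The measure $\bP$ is translation invariant, and we check that it has finite energy. Let $A$ be an event depending on the colors of the vertices other than $x$, and let $\omega_x$ be obtained from $\omega$ by closing the edges at $x$. This splits the cluster of $x$ into $\{x\}$ and at most four other pieces. Under $\bP_{\omega_x}$, these other pieces all have the same color with probability at least $1/8$. Conditionally on this, the colors away from $x$ are distributed as under $\bP_\omega$. Hence
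\[
\bP_{\omega_x}[A,\ x\text{ is blue}]\ge\tfrac1{16}\,\bP_\omega[A].
\]
By \ref{F:energy}, the law of $\omega_x$ is absolutely continuous with respect to $\phi^0$. Thus $\bP[A,\ x\text{ is blue}]=0$ implies $\bP[A]=0$, and likewise for red. So \ref{F:BK} applies.

Together with \ref{F:zhang}, this shows that $\phi^0$-almost every $\omega$ has two properties: its clusters are finite, and $\bP_\omega$-almost surely each color has at most one infinite $\T$-component. Fix such an $\omega$. Recoloring finitely many clusters does not affect the existence of an infinite blue $\T$-component, so this event has $\bP_\omega$-probability $0$ or $1$. Assume for contradiction that the probability is $1$.

\medskip\noindent\emph{Step 2: four arcs.}
For $I\subset\partial\Lambda_n$, an \emph{arm from $I$} is an infinite self-avoiding $\T$-path that starts in $I$ and has no other vertex in $\Lambda_n$. Put
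\[
a(I)=\bP_\omega[\text{there is no blue arm from }I].
\]
A given vertex is red with probability $1/2$, and the Harris inequality applies to the independent colors of the clusters. Therefore
\begin{equation}\label{eq:harris}
a(\{x\})\ge\tfrac12\qquad\text{and}\qquad a(I\cup J)\ge a(I)\,a(J).
\end{equation}
If an infinite blue $\T$-component meets $\Lambda_n$, then there is a blue arm from $\partial\Lambda_n$. We may therefore fix $n$ such that $a(\partial\Lambda_n)\le10^{-4}$.

List the vertices of $\partial\Lambda_n$ in cyclic order, and let $I_1$ be the shortest initial segment with $a(I_1)\le1/5$. Minimality and \eqref{eq:harris} give $a(I_1)\ge1/10$, and hence $a(\partial\Lambda_n\setminus I_1)\le10^{-3}$. Repeating this twice on what is left of the list yields consecutive arcs $I_2$ and $I_3$ with $a(I_2),a(I_3)\le1/5$. The remaining arc $I_4$ satisfies $a(I_4)\le1/10$.

\medskip\noindent\emph{Step 3: planarity.}
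By the symmetry between the colors and a union bound, with probability at least $3/10$ there are blue arms from $I_1$ and $I_3$ and red arms from $I_2$ and $I_4$. These arms are pairwise disjoint, since two arms of one color that met would enclose an arm of the other color. By Step 1, the two blue arms are almost surely joined by a finite blue $\T$-path, and the two red arms by a finite red one.

Take $m>n$ such that $\Lambda_m$ contains these two paths and the initial portions of the arms up to them, with none of these vertices on $\partial\Lambda_m$. Stop each arm at its first visit to $\partial\Lambda_m$. The colors of the four endpoints alternate around $\partial\Lambda_m$. The two blue endpoints are joined by a blue $\T$-path in $\Lambda_m$, and the two red endpoints by a red one. Since $\T$ is planar, these two paths share a vertex, which is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

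Assume now that $q\in[1,4]$. Color the clusters independently, red with probability $1/s$ and blue with probability $b=1-1/s\le1/2$. Write $\bP_N$ for the joint law of the configuration and the colors when $\omega$ has law $\phi^0_{\Lambda_N}$, and $\bP$ when $\omega$ has law $\phi^0$. Under $\bP_N$, a colored configuration has probability proportional to
\begin{equation}\label{eq:colored}
s^{|\omega|}\ s^{\#\text{red clusters}}\ (q-s)^{\#\text{blue clusters}}.
\end{equation}

Fix $n<N$. Let $\calB$ be the set of vertices joined to $\Lambda_N\setminus\Lambda_n$ by a $\T$-path of blue vertices in $\Lambda_N$, where a path may consist of a single vertex. Put $\calU=\Lambda_N\setminus\calB$.

\begin{lemma}\label{lem:explore}
Let $U$ be such that $\bP_N[\calU=U]>0$, and put $S=\dT U\cup(U\setminus\Lambda_n)$. Conditionally on $\calU=U$, the configuration $\omega\cap E_U$ has law $\psi_U^S$.
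\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:event}
\{\calU=U\}=\{\text{all vertices of $\Lambda_N\setminus U$ are blue and all vertices of $S$ are red}\}.
\end{equation}
Suppose that $\calU=U$. Then $\Lambda_N\setminus U=\calB$ is blue. A vertex of $S$ either lies outside $\Lambda_n$ or has a $\T$-neighbor in $\calB$. It would belong to $\calB$ if it were blue, so it is red.

Conversely, suppose that the event on the right occurs. Since $U$ is a possible value of $\calU$, each vertex of $\Lambda_N\setminus U$ is joined to $\Lambda_N\setminus\Lambda_n$ by a $\T$-path in $\Lambda_N\setminus U$, and so belongs to $\calB$. Every $\T$-path from $U$ to $\Lambda_N\setminus\Lambda_n$ meets the red set $S$, so no vertex of $U$ belongs to $\calB$. This proves \eqref{eq:event}.

On this event, every edge between $U$ and $\Lambda_N\setminus U$ has endpoints of different colors and is therefore closed. The weight \eqref{eq:colored} thus splits into a factor for $U$ and a factor for $\Lambda_N\setminus U$, and the only constraint in $U$ is that the clusters meeting $S$ are red. Sum over the colors in $U$. A cluster meeting $S$ contributes $s$, and any other cluster contributes $s+(q-s)=s^2$. The result is the weight \eqref{eq:psi}.
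\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix an edge $e$. Let $V$ be the set of endpoints of $e$ and $\tau e$, and take $N>n$ with $V\subset\Lambda_n$. Let $\calA_n$ be the event that a blue $\T$-path joins $V$ to a vertex outside $\Lambda_n$. Its complement is the event $\{V\subset\calU\}$. Conditioning on $\calU$ and applying Lemma~\ref{lem:explore} and Proposition~\ref{prop:half}, we obtain
\begin{equation}\label{eq:finite}
\phi^0_{\Lambda_N}[e\text{ is open}]+\phi^0_{\Lambda_N}[\tau e\text{ is open}]\ \ge\ 1-\bP_N[\calA_n].
\end{equation}

The event $\calA_n$ depends only on the colors in $\Lambda_{n+1}$. Its conditional probability given $\omega$ is therefore a function of the partition of $\Lambda_{n+1}$ induced by the clusters. In the product topology, this function is continuous at every $\omega$ whose clusters are all finite, hence $\phi^0$-almost everywhere by \ref{F:zhang}. Weak convergence gives $\bP_N[\calA_n]\to\bP[\calA_n]$ as $N\to\infty$. By Proposition~\ref{prop:blue}, $\bP[\calA_n]\to0$ as $n\to\infty$. Taking these two limits in \eqref{eq:finite} and then using \ref{F:dual}, we find
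\[
\phi^0[e\text{ is open}]\ \ge\ 1-\phi^0[\tau e\text{ is open}]\ =\ \phi^1[e\text{ is open}].
\]
By \ref{F:limit}, there is a coupling of $\omega^0\sim\phi^0$ and $\omega^1\sim\phi^1$ with $\omega^0\subset\omega^1$. The last inequality shows that each edge belongs to $\omega^1\setminus\omega^0$ with probability zero. Hence $\phi^0=\phi^1$.
\end{proof}

\section{Proofs of the other theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rcm}]
By \ref{F:pc}, Theorem~\ref{thm:unique} and \ref{F:zhang}, in this order,
\[
\phi^1_{p_c(q),q}[0\leftrightarrow\infty]=\phi^1[0\leftrightarrow\infty]=\phi^0[0\leftrightarrow\infty]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
For every integer $q\ge2$, the Edwards--Sokal coupling \cite[Theorem~4.91]{Gri06} gives
\[
\mu^{(i)}_\beta[\sigma_0=i]=\tfrac1q+\big(1-\tfrac1q\big)\,\phi^1_{1-e^{-\beta},q}[0\leftrightarrow\infty].
\]
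In particular $1-e^{-\beta_c(q)}=p_c(q)$, and the first assertion follows from Theorem~\ref{thm:rcm}. For every $\beta$ and every integer $q\ge2$, the Potts model has a unique Gibbs measure if and only if $\mu^{(i)}_\beta[\sigma_0=i]=1/q$; see \cite{ACCN88} or \cite[Theorem~6.10]{GHM01}. This gives the second assertion.
\end{proof}

\end{document}
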